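\documentclass[fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title{Equivariant $p$-wave vortices: a short proof of existence, signs and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equivariant vortex of degrees $(-1,+1)$ in a Ginzburg--Landau model for $p$-wave superconductors. Alama, Bronsard and Lamy proved that this entire solution exists and found its expansion at infinity. They also determined the signs of the two profiles when the gradient coupling is weak. We give a short, self-contained proof of these results. The sum and the difference of the profiles solve a system with no coupling in the derivatives, which we treat by one minimization on the half-line and the scalar maximum principle. The argument gives the signs up to and including the physical value of the coupling, as those authors conjectured.
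\end{abstract}

\section{Introduction}

In a superconductor with $p$-wave pairing, such as has been proposed for Sr$_2$RuO$_4$, the order parameter has two complex components. One of them dominates in the bulk, and the other is induced around vortex cores \cite{HA}. Alama, Bronsard and Lamy \cite{ABL} studied these vortices in a planar model without magnetic field, in which a state $\eta=(\eta_-,\eta_+):\Omega\subset\RR^2\to\CC^2$ has energy
\begin{align*}
E(\eta)&=\int_\Omega\left(e_{kin}(\eta)+\kappa^2e_{pot}(\eta)\right)dx,\\
e_{kin}&=|\nabla\eta_+|^2+|\nabla\eta_-|^2+(\Pi_-\eta_+)\cdot(\Pi_+\eta_-)+\nu\,(\Pi_+\eta_+)\cdot(\Pi_-\eta_-),\\
e_{pot}&=\tfrac12(|\eta_+|^2-1)^2+\tfrac12(|\eta_-|^2-1)^2+2|\eta_+|^2|\eta_-|^2+\nu\,(\eta_+^2)\cdot(\eta_-^2).
\end{align*}
Here $\Pi_\pm=\partial_x\pm i\partial_y$, the dot is the scalar product of $\CC\simeq\RR^2$, and $\nu\in(-1,1)$ measures the anisotropy. For equivariant vortices we take $\nu=0$ and scale $\kappa$ to $1$, as in \cite{ABL}. The Euler--Lagrange equations are then
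\begin{equation}\label{pde}
\Delta\eta_\pm+\tfrac12\Pi_\pm^2\eta_\mp=\eta_\pm\left(|\eta_\pm|^2+2|\eta_\mp|^2-1\right).
\end{equation}
Our first aim is a simple proof of the following result, \cite[Theorem~1.2]{ABL}.

\begin{thm}\label{thm1}
The system \eqref{pde} has a smooth solution in $\RR^2$ of the form $\eta_\pm=f_\pm(r)e^{\pm i\theta}$, with real profiles satisfying
\[
f_-=1-\frac1{2r^2}-\frac7{4r^4}+O(r^{-6}),\qquad f_+=-\frac1{2r^2}-\frac{13}{4r^4}+O(r^{-6})
\]
as $r\to\infty$.
\end{thm}

Write $\Delta_r\phi=r^{-1}(r\phi')'$ and $L=\Delta_r-r^{-2}$. From $\Pi_\pm=e^{\pm i\theta}(\partial_r\pm\frac ir\partial_\theta)$ we get
\[
\Delta(\phi e^{\pm i\theta})=(L\phi)e^{\pm i\theta},\qquad \Pi_\pm^2(\phi e^{\mp i\theta})=(L\phi)e^{\pm i\theta}
\]
for radial $\phi$. So for $\eta_\pm=f_\pm(r)e^{\pm i\theta}$, the system \eqref{pde} is the case $t=1$ of
\begin{equation}\label{ode}
\begin{aligned}
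Lf_-+\tfrac t2Lf_+&=f_-(f_-^2+2f_+^2-1),\\
Lf_++\tfrac t2Lf_-&=f_+(f_+^2+2f_-^2-1).
\end{aligned}
\end{equation}
The parameter $t$ was introduced in \cite{ABL} in order to study the signs of $f_\pm$ by perturbation from $t=0$. We treat all $t\in(0,1]$ at once, and Theorem~\ref{thm1} is contained in the case $t=1$ of the next statement.

\begin{thm}\label{thm2}
For every $t\in(0,1]$ the system \eqref{ode} has a bounded solution $(f_-,f_+)$ on $(0,\infty)$ such that $f_\pm(r)e^{\pm i\theta}$ are smooth in $\RR^2$ and:
\begin{enumerate}
\item[(a)] $f_-(0)=f_+(0)=0$;
\item[(b)] $(f_-,f_+)\to(1,0)$ as $r\to\infty$;
\item[(c)] $0<-f_+<f_-$ and $f_-^2+f_+^2<1$ in $(0,\infty)$; in particular $0<f_-<1$ and $f_+<0$;
\item[(d)] as $r\to\infty$,
\[
f_-=1-\frac1{2r^2}-\frac{5t^2+9}{8r^4}+O(r^{-6}),\qquad
f_+=t\left[-\frac1{2r^2}-\frac{13}{4r^4}+O(r^{-6})\right].
\]
\end{enumerate}
Moreover, the remainders in (d) are uniform in $t\in(0,1]$.
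\end{thm}

This contains \cite[Theorem~1.3]{ABL}, which gives the signs for sufficiently small $t$. Their validity on all of $(0,1]$ is conjectured there.

In \cite{ABL}, existence is obtained from minimizers in large balls, with the help of an $L^\infty$ estimate and a Pohozaev identity. The signs come from the implicit function theorem and Mironescu's stability theorem \cite{M95}. The expansion rests on a comparison principle for systems, applied to barriers which are checked by computer algebra. None of these tools is needed here. In section~\ref{s_entire} we observe that $u=f_-+f_+$ and $v=f_--f_+$ solve a system which is coupled only in its zeroth order terms, and we find a positive solution by minimizing directly on $(0,\infty)$. In section~\ref{s_sign} we obtain (c) by examining the extrema of $v/u$, $u$ and $u^2+v^2$. In section~\ref{s_asympt} we prove (d) by comparing the square of the error with $r^{-12}$. The short section~\ref{s_bounded}, which is independent of the others, recovers the result of \cite{ABL} on bounded domains.

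The closest earlier work, apart from \cite{ABL}, is that of Alama and Gao \cite{AG}. The pair $(\sqrt{1+t/2}\,u,\sqrt{1-t/2}\,v)$ solves one of their two-component systems, with degrees $(1,1)$. Once this is noticed, existence and the expansion for fixed $t$ can also be deduced from their results, and \cite[Proposition~1.1]{AG} shows that our solution is the only one satisfying (a), (b) and $|f_+|\le f_-$. Our proofs make no use of \cite{AG}. The change of unknowns amounts to splitting the order parameter into radial and azimuthal parts, which is familiar for the anisotropic Ginzburg--Landau equation (see \cite[Section~2]{KLS}); we have not seen it applied to \eqref{ode}. Subtracting the divergent part of the energy of a vortex is a device of Ovchinnikov and Sigal \cite{OS}. Quotients of solutions were used by Brezis and Oswald \cite{BO} and Mironescu \cite{M96}, and in \cite{ABL} for the linearized problem. Justifying a formal expansion of a vortex profile by barriers goes back to Chen, Elliott and Qi \cite{CEQ}.

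\section{Entire vortex solutions}\label{s_entire}

From now on $t\in(0,1]$. We set
\[
u=f_-+f_+,\qquad v=f_--f_+,\qquad \alpha=1+\tfrac t2,\qquad \beta=1-\tfrac t2 .
\]
The sum and the difference of the right-hand sides in \eqref{ode} factor as
\[
u\,(f_-^2+f_-f_++f_+^2-1)\qquad\text{and}\qquad v\,(f_-^2-f_-f_++f_+^2-1).
\]
Hence \eqref{ode} is equivalent to
\begin{equation}\label{uv}
\begin{aligned}
\alpha Lu&=Pu,\qquad &P&:=\tfrac14(3u^2+v^2)-1,\\
\beta Lv&=Qv,\qquad &Q&:=\tfrac14(u^2+3v^2)-1.
\end{aligned}
\end{equation}
The energy of this system does not see the signs of $u$ and $v$. We may therefore minimize among nonnegative functions, and for these the potential has the single well $(1,1)$.

\begin{prop}\label{exist}
The system \eqref{uv} has a solution with $u,v>0$ in $(0,\infty)$ and $u(0)=v(0)=0$, such that $ue^{i\theta}$ and $ve^{i\theta}$ are smooth in $\RR^2$ and
\begin{equation}\label{rate}
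(u-1)^2+(v-1)^2\le\frac{40}r\qquad\text{for }r\ge1.
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1:} The renormalized energy. Let
\[
W=\tfrac14(u^2-1)^2+\tfrac14(v^2-1)^2+\tfrac18(u^2+v^2-2)^2,
\]
so that $\partial_uW=2Pu$ and $\partial_vW=2Qv$. Let $\omega(r)=0$ for $r\le1$ and $\omega(r)=2r^{-2}-5r^{-4}$ for $r>1$. For $u,v\in H^1_{loc}(0,\infty)$ define
\[
J(u,v)=\int_0^\infty j\,r\,dr,\qquad
j=\alpha(u')^2+\beta(v')^2+\frac{\alpha u^2+\beta v^2}{r^2}+W-\omega .
\]
Since $\alpha+\beta=2$ and $2\alpha^2+2\beta^2\le5$, the inequality $|xy|\le\frac18x^2+2y^2$ gives, for $r>1$,
\begin{align*}
\frac{\alpha u^2+\beta v^2}{r^2}-\omega&=\frac{\alpha(u^2-1)+\beta(v^2-1)}{r^2}+\frac5{r^4}\\
&\ge-\tfrac18(u^2-1)^2-\tfrac18(v^2-1)^2 .
\end{align*}
As $|u^2-1|\ge\big||u|-1\big|$, and likewise for $v$, it follows that
\begin{equation}\label{coerc}
8j\ge(u')^2+(v')^2+
\begin{cases}
(u^2+v^2)/r^2,&r\le1,\\
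(|u|-1)^2+(|v|-1)^2,&r>1.
\end{cases}
\end{equation}
In particular $j\ge0$. The choice $u=v=\min(r,1)$ gives $J=14/3$, so $\inf J\le5$.

\textbf{Step 2:} Minimization. Since $J(|u|,|v|)=J(u,v)$, there is a minimizing sequence of nonnegative pairs. By \eqref{coerc}, a subsequence converges weakly in $H^1(I)$, and uniformly, on every compact interval $I\subset(0,\infty)$. Its limit $(u,v)$ is nonnegative. By lower semicontinuity and $j\ge0$, the limit satisfies $\int_Ij\,r\,dr\le\inf J$ for every $I$, so it is a minimizer. Compactly supported variations show that it solves \eqref{uv}, and hence it is smooth in $(0,\infty)$.

\textbf{Step 3:} Behavior at the endpoints. By \eqref{coerc} we have $u-1\in H^1(1,\infty)$, so for $r\ge1$,
\[
(u(r)-1)^2\le\int_r^\infty2|u-1||u'|\,ds\le\frac1r\int_r^\infty\left[(u')^2+(u-1)^2\right]s\,ds .
\]
Adding the same bound for $v$ gives \eqref{rate}. On $(0,1)$ the function $|(u^2)'|\le[(u')^2+u^2/r^2]\,r$ is integrable. Thus $u^2$ has a limit at $0$, which vanishes because $u^2/r$ is integrable. The same holds for $v$.

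A zero of $u$ in $(0,\infty)$ would be a double zero of a solution of the linear equation $\alpha Lu=Pu$, forcing $u\equiv0$. Hence $u>0$, and similarly $v>0$.

Finally, $\psi_1=ue^{i\theta}$ and $\psi_2=ve^{i\theta}$ are bounded and solve $\alpha\Delta\psi_1=P\psi_1$, $\beta\Delta\psi_2=Q\psi_2$ in $\RR^2\setminus\{0\}$. An isolated singularity of a bounded solution of Poisson's equation with bounded right-hand side is removable, so these equations hold in $\RR^2$. Since $P$ and $Q$ are polynomials in $|\psi_1|^2$ and $|\psi_2|^2$, elliptic regularity shows that $\psi_1$ and $\psi_2$ are smooth.
\end{proof}

We fix this solution and put $f_-=\frac12(u+v)$, $f_+=\frac12(u-v)$. These profiles solve \eqref{ode} and satisfy (a) and (b). The maps $f_+e^{i\theta}=\frac12(\psi_1-\psi_2)$ and $f_-e^{-i\theta}=\frac12\overline{(\psi_1+\psi_2)}$ are smooth in $\RR^2$.

\section{Signs of the profiles}\label{s_sign}

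In terms of $u$ and $v$, assertion (c) reads as follows.

\begin{prop}\label{sign}
We have $0<u<v$ and $u^2+v^2<2$ in $(0,\infty)$.
\end{prop}

\begin{proof}
We shall use the identities
\begin{equation}\label{PQ}
Q-P=\tfrac12(v^2-u^2),\qquad P+Q=u^2+v^2-2.
\end{equation}
Let $z=\log(v/u)$. The quantity $ruvz'=r(uv'-vu')$ tends to $0$ at the origin, and its derivative is $r(uLv-vLu)$. By \eqref{uv},
\begin{equation}\label{wronsk}
\alpha\beta\,(ruvz')'=ruv\,(\alpha Q-\beta P).
\end{equation}

\textbf{Step 1:} $u<v$. As $r\to0$ we have $\alpha Q-\beta P\to-t<0$, so $z$ is decreasing near $0$ by \eqref{wronsk}. Also $z\to0$ at infinity. Thus, if $z\le0$ somewhere, $z$ attains its minimum at some $r_1\in(0,\infty)$, and
\[
v\ge\lambda u\ \text{ in }(0,\infty),\qquad\text{where }\lambda:=v(r_1)/u(r_1)\le1 .
\]
At $r_1$ we have $Q\le P$ by \eqref{PQ}, and $\alpha Q-\beta P\ge0$ by \eqref{wronsk}. Therefore $tP=\alpha P-\beta P\ge0$ at $r_1$, that is,
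\[
(3+\lambda^2)\,u(r_1)^2\ge4 .
\]
In particular $u(r_1)\ge1$, so $u$ attains its maximum at some $r_2\in(0,\infty)$. At that point
\[
3u^2+v^2\ge(3+\lambda^2)\,u(r_2)^2\ge(3+\lambda^2)\,u(r_1)^2\ge4 .
\]
Hence $P(r_2)\ge0$ and $\Delta_ru=u/r^2+Pu/\alpha>0$ at $r_2$, which is impossible at a maximum.

\textbf{Step 2:} $u^2+v^2<2$. Otherwise $u^2+v^2$ attains a maximum of at least $2$ at some point of $(0,\infty)$. There $P+Q\ge0$ and $Q>P$, so $Q>0$. Since $v^2/\beta>u^2/\alpha$, we find at this point
\[
\tfrac12\Delta_r(u^2+v^2)\ge uLu+vLv=\frac{u^2}\alpha P+\frac{v^2}\beta Q>\frac{u^2}\alpha(P+Q)\ge0,
\]
again a contradiction.
\end{proof}

\section{Asymptotics}\label{s_asympt}

In this section $C$ and the constants in $O(\cdot)$ are independent of $t$. The only tool is the following scalar comparison.

\begin{lem}\label{decay}
Let $R\ge24$ and $M\ge0$. Suppose that $Y\in C^2([R,\infty))$ is nonnegative, tends to $0$ at infinity, and satisfies $\Delta_rY\ge\frac12Y-Mr^{-12}$. Then $Y\le Kr^{-12}$ on $[R,\infty)$, where $K=4M+R^{12}Y(R)$.
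\end{lem}

\begin{proof}
Since $\Delta_rr^{-12}=144r^{-14}\le\frac14r^{-12}$ and $M\le K/4$, the function $Z=Y-Kr^{-12}$ satisfies $\Delta_rZ\ge\frac12Z$. So it has no positive interior maximum. As $Z(R)\le0$ and $Z\to0$ at infinity, $Z\le0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm1} and~\ref{thm2}]
Only (d) and its uniformity remain to be proved. With $f=(f_-,f_+)$, write \eqref{ode} as $ALf=G(f)$, where $G=(G_-,G_+)$ is the right-hand side and
\[
A=\begin{pmatrix}1&t/2\\t/2&1\end{pmatrix}
\]
has eigenvalues $\alpha,\beta\in[\frac12,\frac32]$.

\textbf{Step 1:} An approximate solution. Let $w=(w_-,w_+)$, where
\[
w_-=1-\frac1{2r^2}-\frac{5t^2+9}{8r^4},\qquad w_+=-\frac t{2r^2}-\frac{13t}{4r^4}.
\]
Using $Lr^{-k}=(k^2-1)r^{-k-2}$ for the first line, we have
\begin{gather*}
Lw_-=-\frac1{r^2}-\frac3{2r^4}+O(r^{-6}),\qquad Lw_+=-\frac{3t}{2r^4}+O(tr^{-6}),\\
w_-^2+2w_+^2-1=-\frac1{r^2}-\frac{8+3t^2}{4r^4}+O(r^{-6}),\\
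w_+^2+2w_-^2-1=1-\frac2{r^2}+O(r^{-4}).
\end{gather*}
Hence $ALw$ and $G(w)$ are both of the form
\[
\left(-\frac1{r^2}-\frac{6+3t^2}{4r^4}+O(r^{-6}),\ \ -\frac t{2r^2}-\frac{9t}{4r^4}+O(tr^{-6})\right),
\]
and the error $h=f-w$ satisfies
\begin{equation}\label{err}
ALh=G(f)-G(w)+\left(O(r^{-6}),\,O(tr^{-6})\right).
\end{equation}

\textbf{Step 2:} The error estimate. By \eqref{rate}, both $f$ and $w$ tend to $(1,0)$ uniformly in $t$. Since $DG(1,0)=\mathrm{diag}(2,1)$, there is $R\ge24$, independent of $t$, such that
\[
h\cdot\left(G(f)-G(w)\right)\ge\tfrac34|h|^2\qquad\text{for }r\ge R.
\]
The function $Y=h\cdot Ah$ satisfies $\frac12|h|^2\le Y\le\frac32|h|^2$. By \eqref{err} and Young's inequality,
\begin{align*}
\Delta_rY&=2h'\cdot Ah'+\frac{2Y}{r^2}+2h\cdot ALh\\
&\ge\tfrac32|h|^2-Cr^{-6}|h|\ \ge\ \tfrac12Y-Cr^{-12}.
\end{align*}
Lemma~\ref{decay} now gives
\begin{equation}\label{hbound}
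|h|\le Cr^{-6}\qquad\text{for }r\ge R.
\end{equation}
This proves (d) for each $t$, and with it Theorem~\ref{thm1}.

\textbf{Step 3:} Uniformity as $t\to0$. For the last sentence of Theorem~\ref{thm2} we must improve \eqref{hbound} to $|h_+|\le Ctr^{-6}$. We may assume that $R$ was chosen so that also $uv\ge\frac12$ and $2f_-^2-1\ge\frac34$ for $r\ge R$.

We first find one point at which $h_+=O(t)$. Recall from Proposition~\ref{sign} that $z=\log(v/u)>0$ and $uv<1$. By \eqref{PQ},
\[
\alpha Q-\beta P=(Q-P)+\tfrac t2(P+Q)\ge uv\sinh z-t,
\]
so the right-hand side of \eqref{wronsk} is at least $r(u^2v^2z-t)$. Let $R'$ be a minimum point of $z$ on $[R,2R]$. Let $\rho$ be the first point of $[2R,\infty)$ where $z'\le0$; it exists because $z>0$ and $z\to0$. Then $z\ge z(R')$ on $[R,\rho]$, and integrating \eqref{wronsk} over $(0,\rho)$ gives
\[
0\ge\frac{z(R')}4\cdot\frac{\rho^2-R^2}2-\frac{t\rho^2}2\ge\left(\frac3{32}\,z(R')-\frac t2\right)\rho^2 .
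\]
Thus $z(R')\le6t$. Since $|f_+|=\frac v2(1-e^{-z})\le z$, we obtain $|h_+(R')|\le Ct$.

Next, subtract $t/2$ times the first component of \eqref{err} from the second. By \eqref{hbound}, for $r\ge R$,
\[
\alpha\beta\,Lh_+=G_+(f)-G_+(w)+O(tr^{-6}).
\]
Here $G_+(f)-G_+(w)=c\,h_++2w_+(f_-^2-w_-^2)$. The last term is $O(tr^{-8})$, and
\[
c=f_+^2+f_+w_++w_+^2+2f_-^2-1\ge\tfrac34 .
\]
As $\frac34\le\alpha\beta\le1$, we get $\Delta_r(h_+^2)\ge2h_+Lh_+\ge\frac12h_+^2-Ct^2r^{-12}$. Lemma~\ref{decay}, applied on $[R',\infty)$, yields $|h_+|\le Ctr^{-6}$ for $r\ge2R$.
\end{proof}

\section{Minimizers in bounded domains}\label{s_bounded}

In \cite[Theorem~1.1]{ABL} the Dirichlet problem for $E$ is solved for boundary data which are not the trace of a map with zero kinetic energy. The following argument needs no such restriction.

\begin{prop}
Let $\Omega\subset\RR^2$ be smooth and bounded, $|\nu|<1$ and $g\in H^{1/2}(\partial\Omega;\CC^2)$. Then $E$ has a minimizer among the maps in $H^1(\Omega;\CC^2)$ with trace $g$.
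\end{prop}

\begin{proof}
Extend $g$ to a map in $H^1(\Omega;\CC^2)$. For $\phi\in H^1_0(\Omega;\CC)$, Plancherel's theorem gives $\|\Pi_\pm\phi\|_2=\|\nabla\phi\|_2$. So for $\varphi\in H^1_0(\Omega;\CC^2)$,
\[
\int_\Omega e_{kin}(\varphi)\ge\|\nabla\varphi\|_2^2-(1+|\nu|)\|\nabla\varphi_+\|_2\|\nabla\varphi_-\|_2\ge\frac{1-|\nu|}2\|\nabla\varphi\|_2^2 .
\]
The functional $\varphi\mapsto\int_\Omega e_{kin}(g+\varphi)$ differs from this quadratic form by a continuous affine term, so it is convex, continuous and coercive on $H^1_0$. Since $e_{pot}\ge0$, a minimizing sequence is bounded in $H^1$, and a subsequence converges weakly and almost everywhere. Its limit is a minimizer, by convexity for the kinetic term and Fatou's lemma for the potential term.
\end{proof}

\end{document}
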